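\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\FO}{\mathcal{FO}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\wr}{\,{\rm wr}\,}

\title{On the first-order genus of metabelian and abelian-by-polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely generated metabelian group is elementarily equivalent to only finitely many finitely generated groups, up to isomorphism. The same holds for every finitely generated virtually abelian-by-polycyclic group. For all these groups we give an algebraic criterion for elementary equivalence, and we determine which of them are quasi-finitely axiomatizable.
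\end{abstract}

\section{Introduction}

An infinite group is never determined up to isomorphism by its first-order theory. Among finitely generated groups, however, the theory can be a very fine invariant, and a basic problem is to find out how fine it is. Following Kharlampovich, Miasnikov and Osin \cite{KMO}, we call the set $\FO(G)$ of isomorphism classes of finitely generated groups $H\equiv G$ the \emph{first-order genus} of a finitely generated group $G$. The group $G$ is \emph{quasi-finitely axiomatizable} (QFA) if a single sentence distinguishes it from all other finitely generated groups \cite{Nies03}. It is \emph{prime} if it embeds elementarily in every model of its theory. This happens exactly when the $\operatorname{Aut}(G)$-orbit of a generating tuple is definable without parameters \cite{OS,Nies07}.

These notions are well understood for polycyclic-by-finite groups. The genus of such a group can have more than one element \cite{Zil}, but it is finite. Indeed, its members are polycyclic-by-finite \cite{SW} and have the same finite quotients, so the theorem of Grunewald, Pickel and Segal \cite{GPS} applies. Elementary equivalence was characterized by Oger \cite{Oger} for nilpotent groups and by Lasserre and Oger \cite{LO} for polycyclic-by-finite groups. The QFA groups in these two classes were described by Oger and Sabbagh \cite{OS} and by Lasserre \cite{Las}.

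For metabelian groups finite quotients no longer suffice, since Pickel \cite{Pickel} found infinitely many finitely presented metabelian groups with the same finite quotients. Several particular groups are known to be QFA: the groups $BS(1,n)$ with $n>1$ and the lamplighter groups $\Z_p\wr\Z$ \cite{Nies03,Nies07,Khelif}, the non-abelian free metabelian groups \cite{Khelif,KM}, and the groups $\Z^m\wr\Z^n$ \cite{KMO}. As pointed out in \cite{KMO}, elementary equivalence and the genus of general metabelian groups have remained largely unexplored. The same paper shows that the situation is wild just outside this class: a central extension of $\Z^2\wr\Z$ with kernel of order two can have genus of cardinality $2^{\aleph_0}$.

In this paper we solve the classification problem for all finitely generated metabelian groups, and in fact for a much larger class. Denote by $\HH$ the class, first studied by P.~Hall \cite{Hall54}, of finitely generated groups that have an abelian normal subgroup with polycyclic-by-finite quotient.

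\begin{theorem}\label{th:genus}
Every group in $\HH$ has finite first-order genus. In particular, this holds for every finitely generated metabelian group.
\end{theorem}

The groups of genus $2^{\aleph_0}$ from \cite{KMO} are extensions of a nilpotent group of class two by $\Z$. Thus the abelian normal subgroup in Theorem \ref{th:genus} cannot be replaced by a nilpotent one, even if the quotient is cyclic.

Our second result describes the genus. Let $\FC(H)$ be the subgroup of elements of $H$ with finite conjugacy class.

\begin{theorem}\label{th:criterion}
Let $G\in\HH$ and let $H$ be a finitely generated group. Then the following conditions are equivalent:
\begin{enumerate}
\item[1)] $G\equiv H$;
\item[2)] for every $n\geq1$ there is an embedding $\phi\colon G\to H$ such that $H=\phi(G)\FC(H)$ and the index $|H:\phi(G)|$ is finite and prime to $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:qfa}
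For $G\in\HH$ the following conditions are equivalent:
\begin{enumerate}
\item[1)] $G$ is QFA;
\item[2)] $G$ is prime;
\item[3)] for every subgroup $K$ of finite index in $G$, the image of the center $Z(K)$ in $K/K'$ is finite.
\end{enumerate}
\end{theorem}

Condition 3) holds whenever $\FC(G)$ is finite. This gives the following extension of the QFA theorem of \cite{KMO}.

\begin{cor}
Every group $G\in\HH$ with $\FC(G)$ finite is QFA. In particular, $B\wr Q$ is QFA whenever $B\neq1$ is finitely generated abelian and $Q$ is infinite polycyclic-by-finite.
\end{cor}

For polycyclic-by-finite groups, Theorems \ref{th:criterion} and \ref{th:qfa} are the results of \cite{LO} and \cite{Las}, up to formulation. The main new task is to define the action of the non-commutative ring $\Z Q$ on pieces of an arbitrary finitely generated module over a polycyclic group $Q$, in any characteristic. We do not look for a bi-interpretation with $\Z$, which need not exist \cite{Khelif}. Instead, we use a separate copy of arithmetic for each factor of a definable series.

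The proof has four parts. In Section \ref{se:fields} we interpret global fields of scalars. In Section \ref{se:actions} we define actions of group rings. In Section \ref{se:series} we construct the definable series, and in Section \ref{se:models} we transfer it to other finitely generated groups. The three theorems are deduced in Section \ref{se:proofs}.

Several ideas come from earlier work. Defining the action of a polynomial through its values at integers is the method used for free modules in \cite{KM,KMO}. The use of interpreted arithmetic to prove the QFA property is due to Khelif \cite{Khelif}, and the ring of scalars of a bilinear map to Myasnikov \cite{Mya}. Proposition \ref{pr:transfer} is modelled on \cite[Theorem 3.1]{Las}, and the ultrapower argument in Section \ref{se:proofs} follows \cite{LO}.

\section{Preliminaries}

Modules are right modules and are written additively. A $K$-module, for a group $K$, is a $\Z K$-module. ``Definable'' means definable with parameters, and we apply this word also to relations on interpretable sets.

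\subsection{Groups in the class $\HH$}

The class $\HH$ is closed under quotients, subgroups of finite index and finite extensions. Besides standard facts of algebra, we use the following results.

\begin{enumerate}
\item[(F1)] The integral group ring of a polycyclic-by-finite group is Noetherian, and groups in $\HH$ satisfy the maximal condition on normal subgroups \cite{Hall54}.
\item[(F2)] Every group in $\HH$ is residually finite \cite{Jat,Ros} and has a residually nilpotent subgroup of finite index \cite{Seg75}.
\item[(F3)] A polycyclic-by-finite group $Q$ has a torsion-free subgroup of finite index with nilpotent commutator subgroup (see \cite{SegP}). The verbal subgroups $Q'$ and $Q^k$ have finite width \cite[Corollary 2.6.2]{SegW}.
\item[(F4)] Every global field $E$ is bi-interpretable with $\Z$ (see \cite{Rum,DP}). In particular, $E$ interprets a copy of the ring $\Z$ that maps definably onto $E$.
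\end{enumerate}

\begin{lemma}\label{le:basic}
Let $G\in\HH$, and let $M$ be an abelian normal subgroup with $G/M$ polycyclic-by-finite. Then the following hold:
\begin{enumerate}
\item[1)] Every abelian normal subgroup of $G$ lies in a definable one. In particular, $M$ may be chosen definable.
\item[2)] Subgroups of finite index in $G$ are definable, and $G'$ has finite width.
\item[3)] Let $\Phi$ be a free group of finite rank mapping onto $G$, and let $S$ be the preimage of $M$. Then $S$ is the normal closure of a finite set $R_1$, and the kernel of $\Phi\to G$ is the normal closure of $S'$ and a finite set $R_2$. In particular, $G$ is recursively presented.
\item[4)] $\FC(G)$ is finitely generated, and it has a free abelian subgroup of finite index that is normal in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
An abelian normal subgroup $A$ is the normal closure of a finite set, so $C_G(A)$ is definable. The center of $C_G(A)$ contains $A$. This proves 1).

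For 2) take $M$ definable. If $I$ is an ideal of $\Z[G/M]$, generated as a left ideal by $r_1,\dots,r_k$, then $MI=\sum Mr_i$ is definable. A normal subgroup of finite index in $G$ contains $MI$ for some $I$ of finite index. The group $G/MI$ is polycyclic-by-finite, so its subgroups of finite index are definable by (F3). Taking for $I$ the augmentation ideal, we see that every element of $[M,G]$ is a product of boundedly many commutators. Now apply (F3) to $G/[M,G]$.

Item 3) holds because $G/M$ is finitely presented and $\Phi/S'\in\HH$. Finally, $\FC(G)$ is the normal closure of a finite set, so it is finitely generated and its center has finite index in it. A suitable power of this center proves 4).
\end{proof}

\subsection{Modules over polycyclic groups}

In this subsection $Q$ is a polycyclic group and $X$ is a finitely generated $Q$-module. Ascending series may be transfinite. The first lemma is essentially due to Hall \cite{Hall59}.

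\begin{lemma}\label{le:hall}
The following hold:
\begin{enumerate}
\item[1)] Let $x\in Q$ normalize $K\leq Q$, and let $U$ be a finitely generated $K$-submodule of $X$. Then $(\sum_{i\in\Z}Ux^i)/U$ has an ascending series of $K$-submodules whose factors are conjugates, by powers of $x$, of finitely many finitely generated $K$-modules.
\item[2)] If $A$ is an abelian normal subgroup of $Q$, then the associated primes of $X$ in $\Z A$ lie in finitely many $Q$-orbits.
\item[3)] Let $A$ be central in $Q$, let $P$ be a prime of $\Z A$ with $XP=0$, and put $D=\Z A/P$. Then $X[1/\lambda]$ is free over $D[1/\lambda]$ for some $0\neq\lambda\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U_k=U+Ux+\dots+Ux^k$. Then $U_k/U_{k-1}$ is conjugate to the module $U/(U\cap\sum_{i=1}^kUx^{-i})$, which does not depend on $k$ for large $k$ by (F1). If $V=\bigcup U_k$, then the factors of $V\leq Vx^{-1}\leq Vx^{-2}\leq\dots$ are conjugate to $V/Vx$, a quotient of $U$. This proves 1).

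Apply 1) repeatedly, going down a subnormal series with cyclic factors from $Q$ to $A$. We obtain an ascending series of $A$-submodules of $X$ whose factors are $Q$-conjugates of finitely many finitely generated $A$-modules. An associated prime of $X$ is associated to one of the factors, which gives 2). In case 3) the series refines to one with factors $D/\mathfrak q$, where $\mathfrak q$ ranges over a finite set of primes. Any $\lambda\neq0$ lying in all the nonzero $\mathfrak q$ will do.
\end{proof}

For $K\leq Q$, let $I_n(K)$ be the ideal of $\Z K$ generated by the elements $k^n-1$ with $k\in K$.

\begin{lemma}\label{le:closed}
Let $K$ be a subnormal subgroup of $Q$, and let $X_0$ be a finitely generated $K$-submodule of $X$. Then there is $n\geq1$ such that $y-f$ acts injectively on $X/X_0$ for all $y\in K$ and all $f\in n\Z K\cup I_n(K)$.
\end{lemma}

\begin{proof}
Since $y-f=(1-fy^{-1})y$, it suffices to consider $y=1$. Call $n$ \emph{good} for a $K$-module if $1-f$ is injective on it for all $f\in n\Z K\cup I_n(K)$. Multiples of a good number are good. A good number remains good when we twist the module by an automorphism of $K$ or restrict it to a subgroup. A number that is good for all factors of an ascending series is good for the whole module.

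We first show that a finitely generated module $Y$ over a polycyclic group $K$ has a good number. It suffices to find $n$ with $\bigcap_k YI_n(K)^k=0$ and $\bigcap_k n^kY=0$. By (F2), the group $Y\rtimes K$ has a residually nilpotent normal subgroup $\Gamma$ of finite index. If this index divides $n$, then $YI_n(K)^k$ lies in the $k$th term of the lower central series of $\Gamma$. This gives the first equality. Next, the torsion subgroup of $Y$ has finite exponent by (F1). By Lemma \ref{le:hall}, $Y[1/\lambda]$ is free over $\Z[1/\lambda]$ for some integer $\lambda\neq0$. Let $n$ be divisible by the exponent and by a prime not dividing $\lambda$. Then $\bigcap_k n^kY$ is a torsion subgroup of the torsion-free group $nY$, so it is zero.

Now choose a series $K=K_0\lhd K_1\lhd\dots\lhd K_s=Q$ with cyclic factors, and put $X_i=X_0\Z K_i$. By the previous paragraph and item 1) of Lemma \ref{le:hall}, each $K_i$-module $X_{i+1}/X_i$ has a good number. So does the $Q$-module $X/X_s$. The product of these numbers is good for the $K$-module $X/X_0$.
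\end{proof}

\subsection{Sections and copies of arithmetic}

From now until the end of Section \ref{se:models} we fix $G\in\HH$.

\begin{definition}
A \emph{section} of $G$ is a group $N_1/N_2$, where $N_2\lhd N_1$ are definable subgroups of $G$, both normalized by a subgroup of finite index. A \emph{copy of arithmetic} is an interpretation $\ZZ$ of the ring $\Z$ in $G$, together with a definable embedding of its additive group in a section. A section is \emph{arithmetical} if it is finite or is the image of a definable map from a copy of arithmetic.
\end{definition}

A definable quotient of an arithmetical section $X$ is arithmetical. So is any section that injects definably, as a set, into a finite power of $X$. We code words, elements of group rings and similar objects effectively by integers. Every recursively enumerable relation between codes is then definable in $\ZZ$. If $\ZZ$ maps definably onto a set, then G\"odel's $\beta$-function codes finite sequences of elements of this set, so definitions by recursion are available on it.

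A \emph{definable $Q$-module} is an abelian section $X$, normalized by a subgroup $G_1$ of finite index, together with a polycyclic section $Q=G_1/C$ such that $C$ centralizes $X$. By (F1), $X$ is a finitely generated $Q$-module. Each fixed element of $\Z Q$ acts on $X$ by a definable map. For $K\leq Q$, we say that \emph{the action of $\Z K$ on $X$ is definable over $\ZZ$} if the map $(x,r)\mapsto xr$ is definable, where $r\in\Z K$ is given by its code in $\ZZ$.

\section{Interpretability of global fields in $G$}\label{se:fields}

\begin{prop}\label{pr:scalars}
Let $X\neq0$ be a definable $Q$-module, let $B$ be a definable abelian subnormal subgroup of $Q$, and let $D$ be the image of $\Z B$ in $\operatorname{End}(X)$. Suppose that $D$ is a domain whose field of fractions $E$ is a global field, that $X$ is torsion-free over $D$, and that some $t\in B$ has infinite order in $D$. Then the action of $\Z B$ on $X$ is definable over some copy of arithmetic.
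\end{prop}

We keep these hypotheses throughout the section. The ring $D$ is finitely generated, so its proper quotients are finite. We need the following property.
\begin{enumerate}
\item[$(*)$] For every finitely generated $D$-submodule $X_0\leq X$ there is $0\neq c\in D$ such that each $D$-torsion element of $X/X_0$ is killed by a power of $c$.
\end{enumerate}
To see this, put $c=t^n-1$ with $n$ from Lemma \ref{le:closed}. If $x\in X/X_0$ is a torsion element, then some power $c^k$ is idempotent modulo the annihilator of $x$. Thus $xc^k(1-c^k)=0$, and so $xc^k=0$.

Regard $X$ as a subgroup of $X\otimes_DE$, put $D^+=\{\kappa\in E\mid X\kappa\subseteq X\}$, and fix $0\neq e\in X$. A subset $\Sigma\subseteq D^+$ is a \emph{definable family} if the set
$$
\{(e\kappa,x,x\kappa)\mid \kappa\in\Sigma,\ x\in X\}
$$
is definable. We can then quantify over $\kappa\in\Sigma$, using $e\kappa$ as a name for $\kappa$. A subset of $D$ is \emph{captured} if it lies in a definable family. The image of $B$ and all finite sets are captured. The union of two captured sets is captured. So are the sets of sums, differences and products of their elements, and the set of those quotients of their elements that lie in $D$.

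\begin{lemma}\label{le:approx}
Let $\Sigma\subseteq D$ be captured and let $\Theta\subseteq D$. Suppose that for all $\kappa\in\Theta$ and $0\neq c\in D$ there are $s,\rho\in\Sigma$ with
$$
sD\neq D,\qquad sD+cD=D,\qquad \kappa-\rho\in sD.
$$
Then $\Theta$ is captured.
\end{lemma}

\begin{proof}
Let $\Sigma_1\supseteq\Sigma$ be a definable family. Let $R$ be the set of triples $(y,x,x')\in X^3$ such that, for every $b\in B$ acting non-trivially on $X$, there are $s,\rho\in\Sigma_1$ with
\begin{equation}\label{eq:R}
Xs\neq X,\qquad Xs+X(b-1)=X,\qquad y-e\rho\in Xs,\qquad x'-x\rho\in Xs.
\end{equation}
The set $R$ is definable. Choose $c_0$ as in $(*)$ for the submodule $eD$. Then $D^+\subseteq D[1/c_0]$.

We show first that $(e\kappa,x,x\kappa)\in R$ for $\kappa\in\Theta$ and $x\in X$. Given $b$, apply the hypothesis with $c=(b-1)c_0$. Only the condition $Xs\neq X$ needs proof. Suppose that $e=vs$ with $v\in X$. Then modulo $eD$ the element $v$ is killed both by $s$ and by a power of $c_0$. Hence $v\in eD$ and $s$ is a unit, a contradiction.

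Next we show that every $(y,x,x')\in R$ satisfies $(y,x')\in(e,x)E$. Suppose not, and let $X_0$ be the $D$-submodule generated by $e,x,y,x'$. There is an $E$-linear map $\theta\colon(X_0\otimes E)^2\to E$ with $\theta(e,x)=0$ and $\theta(y,x')=1$. Choose a nonzero multiple $c$ of $c_0$ that satisfies $(*)$ for $X_0$ and is such that $\theta(X_0^2)\subseteq D[1/c]$. Choose a positive power $b$ of $t$ with $b-1\in cD$, and take $s,\rho$ as in (\ref{eq:R}). Then
$$
(y,x')-(e,x)\rho=vs\quad\text{for some }v\in X^2.
$$
The left side is nonzero, so $s\neq0$, and $(*)$ gives $v\in X_0[1/c]^2$. Applying $\theta$ we get $1\in sD[1/c]$. Hence $Xc^k\subseteq Xs$ for some $k$. But $X=Xs+Xc$ implies $X=Xs+Xc^k$. So $X=Xs$, a contradiction.

It follows that the elements $\kappa\in D^+$ such that for every $x$ there is $x'$ with $(e\kappa,x,x')\in R$ form a definable family. This family contains $\Theta$.
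\end{proof}

\begin{lemma}\label{le:char0}
If $D$ has characteristic zero, then $\Z$ is captured.
\end{lemma}

\begin{proof}
The quotients $(b-1)/(b'-1)$ that lie in $D$, where $b,b'\in B$, form a captured set. Let $n\in\Z$ and $0\neq c\in D$. Choose a prime $\ell$ that is not a unit in $D$ and does not divide $|D/cD|$. Choose a positive power $h$ of $t$ with $h\equiv1\pmod{\ell c}$. Put
$$
s=\frac{h^\ell-1}{h-1},\qquad \rho=\frac{h^{\ell n}-1}{h^\ell-1}.
$$
Then $s\equiv\ell\pmod{\ell c}$, so $s$ is a non-unit comaximal with $c$. Also $\rho\equiv n\pmod s$. Now apply Lemma \ref{le:approx}.
\end{proof}

In positive characteristic these quotients carry too little information. We use the Frobenius map to produce products of arbitrary length, and then we turn products into sums.

\begin{lemma}\label{le:charp}
If $D$ has characteristic $p>0$, then $\F_p[t^{\pm m}]$ is captured for some $m\geq1$.
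\end{lemma}

\begin{proof}
The element $t$ is transcendental over $\F_p$, and $D$ is algebraic over $J=\F_p[t^{\pm1}]$. Given $0\neq c\in D$, choose $0\neq c'\in J\cap cD$ such that $D[1/c']$ is integral over $J[1/c']$. Choose $q\geq 1$ such that all nonzero roots of $c'$ are $q$th roots of unity. Then every non-unit $s$ of $J$ that vanishes at no $q$th root of unity satisfies $sD\neq D$ and $sD+cD=D$. So, in applying Lemma \ref{le:approx}, it suffices to find such a modulus $s$ for each given $q$. Below $w$ denotes an arbitrary $q$th root of unity.

Fix a prime $\ell\neq p$. The closure of $\langle p\rangle$ in the group of $\ell$-adic units is open. So there is a power $m$ of $\ell$ such that every integer $j\equiv1\pmod m$ is congruent to a power of $p$ modulo each $\ell^k$. The cyclotomic polynomials $s_k=(t^{\ell^k}-1)/(t^{\ell^{k-1}}-1)$ lie in a captured set, and $s_k(w)\neq0$ for large $k$. We apply Lemma \ref{le:approx} four times.

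1) \emph{The powers $(1+t)^n$, $n\geq0$, form a captured set.} Take $s=t^a-t-1$, where $a\geq2$ is a multiple of $q$. Then $s(w)=-w\neq0$ and $(1+t)^n\equiv t^{an}\pmod s$.

2) \emph{The finite products of factors $1+t^j$ with $j\equiv1\pmod m$ form a captured set.} Modulo $s_k$ each factor is congruent to $1+t^{p^i}=(1+t)^{p^i}$ for some $i\geq0$. So the product is congruent to a power of $1+t$.

3) For $a\geq2$ and a finite multiset $T$ of integers put
$$
\sigma_a=t-t^a,\qquad \pi_{T,a}=\prod_{i\in T}(1+t^{mi}\sigma_a).
$$
\emph{The elements $\pi_{T,a}$ form a captured set.} Take $s=t^b-\sigma_a$, where $b>a$ and $b\equiv1\pmod{mq}$. Then $s(w)=w^a\neq0$. Modulo $s$, the element $\pi_{T,a}$ is congruent to $\prod_{i\in T}(1+t^{mi+b})$, which is a product as in 2).

4) \emph{The sums $\sum_{i\in T}t^{mi}$ form a captured set.} Indeed,
$$
\sum_{i\in T}t^{mi}\equiv\frac{\pi_{T,a}-1}{\sigma_a}\pmod{\sigma_a},
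$$
and $s_k$ divides $\sigma_a$ when $a=\ell^k+1$. These sums exhaust $\F_p[t^{\pm m}]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:scalars}]
By Lemmas \ref{le:char0} and \ref{le:charp}, there is a captured subring $J_0\subseteq D$ such that $E$ is finite over the field of fractions of $J_0$. Choose a basis $\theta_1=1,\theta_2,\dots,\theta_d$ of this extension in $D$. The set $\sum\theta_iJ_0$ lies in a definable family $\Sigma$, and every element of $E$ is a quotient of two elements of $\Sigma$. Equality, addition and multiplication of such quotients can be tested on $e$ after clearing denominators. Hence the field $E$ is interpretable, and the relation $x\kappa=x'$ on $X\times E\times X$ is definable.

By (F4), an interpreted copy $\ZZ$ of $\Z$ maps definably onto $E$. By recursion, the natural map from codes of elements of $\Z B$ to $E$ is definable, and hence so is the action of $\Z B$. Finally, $k\mapsto t^k$ definably embeds the additive group of $\ZZ$ in the section $Q/C_Q(X)$. Thus $\ZZ$ is a copy of arithmetic.
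\end{proof}

\section{Definability of group ring actions}\label{se:actions}

\begin{theorem}\label{th:module}
Every nonzero definable module contains a nonzero section that is either arithmetical or centralized by a subgroup of finite index in $G$.
\end{theorem}

We begin with a reduction. Among the nonzero sections contained in the given module choose one, $X$, on which its normalizer induces a group of the least possible Hirsch length. If this length is zero, we are done. Otherwise, passing to the elements of some prime order if there are any, we may assume that $X$ is torsion-free or has prime exponent $p$. Let $Q$ be the group induced on $X$ by a subgroup $G_1$ of finite index. Using (F3) and shrinking $G_1$, we may assume that:
\begin{enumerate}
\item[(a)] $Q\neq1$ is torsion-free and polycyclic, and $Q'$ is nilpotent;
\item[(b)] either $Z(Q)\neq1$ or $\FC(Q)=1$;
\item[(c)] no non-trivial normal subgroup of $Q$ fixes a nonzero element of $X$.
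\end{enumerate}
Here (c) follows from the choice of $X$, because the fixed points of a normal subgroup form a definable submodule. Let $F$ be the Fitting subgroup of $Q$. Then $F$ is nilpotent, $Q/F$ is abelian, and $C_Q(F)=Z(F)\neq1$.

\subsection{Definability of a ring of scalars}

\begin{lemma}\label{le:z}
There is $z\in Z(F)$ such that $z^k-1$ is injective on $X$ for all $k\geq1$, and the map $k\mapsto z^k$ from some copy of arithmetic to $Q$ is definable.
\end{lemma}

\begin{proof}
\emph{Case 1: $Z(Q)\neq1$.} Let $A$ be a non-trivial definable subgroup of $Z(Q)$ of least rank, and let $1\neq z\in A$. The injectivity of $z^k-1$ follows from (c).

Let $P$ be maximal among the annihilators in $\Z A$ of nonzero elements of $X$. Then $X_1=\{x\in X\mid xP=0\}$ is a nonzero definable submodule. It is torsion-free over the domain $D_1=\Z A/P$, and $z$ has infinite order in $D_1$. By Lemma \ref{le:hall}, $X_1[1/\lambda]$ is free over $D_1[1/\lambda]$ for some $\lambda\neq0$.

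There is a prime $\mathfrak p$ of $D_1$, not containing $\lambda$, such that $D=D_1/\mathfrak p$ has a global field of fractions and $z$ has infinite order in $D$. In characteristic $p$, contract any maximal ideal of $D_1[1/\lambda]\otimes_{\F_p[z]}\F_p(z)$. In characteristic zero, contract a maximal ideal of $D_1[1/\lambda]\otimes\Q$ modulo which $z$ is not a root of unity. Any maximal ideal will do if $z$ is algebraic, and otherwise $z$ takes all but finitely many algebraic values.

Let $X_2$ be the quotient of $X_1/X_1\mathfrak p$ by its $D$-torsion submodule. By (F1), that submodule is the annihilator of a single element of $D$. So $X_2$ is a definable $Q$-module, and it is nonzero by the choice of $\lambda$ and $\mathfrak p$. By Proposition \ref{pr:scalars}, the action of $\Z A$ on $X_2$ is definable. The definable subgroup $C_A(X_2)$ has smaller rank than $A$, so it is trivial. Hence $z^k$ is definable as the unique element of $A$ that acts on $X_2$ as $z^k$.

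\emph{Case 2: $\FC(Q)=1$.} The group $Z(F)=C_Q(F)$ is a definable module over the abelian group $B=Q/C_Q(Z(F))$. Let $P$ be maximal among the annihilators in $\Z B$ of its non-trivial elements, and let $A^+$ be the submodule annihilated by $P$. Then $D=\Z B/P$ is an order in a number field, and $A^+$ is torsion-free over $D$. The image of $B$ in $D$ is infinite because $\FC(Q)=1$. By Proposition \ref{pr:scalars}, the map $k\mapsto a^k$ is definable for every $a\in A^+$. Fix a nonzero cyclic submodule $A\leq A^+$ and identify it with $D$. Then $Q$ acts on $A$ through multiplication by units of $D$.

Let $P_1,\dots,P_r$ represent the $Q$-orbits of associated primes of $X$ in $\Z A$; there are finitely many by Lemma \ref{le:hall}. Put
$$
A_j=\{a\in A\mid a^k-1\in P_j\text{ for some }k\geq1\}.
$$
By (c), $A_j$ has infinite index in $A$, so some nonzero additive map $\psi_j\colon D\to\Z$ vanishes on it. If $z\in A$ and $z^k-1$ is not injective on $X$, then $z^k-1$ lies in an associated prime, so a conjugate of $z$ lies in some $A_j$. It therefore suffices to find $z\in D$ with $\psi_j(z\varepsilon)\neq0$ for all $j$ and all units $\varepsilon$.

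The bilinear forms $\psi_j(ab)$ on $D$ have nonzero determinants. Choose a prime $\ell$ that divides none of them and is such that $D/\ell D$ has an ideal $I$ of order $\ell$. Any large prime that splits completely will do. Modulo $\ell$, the map $\psi_j$ does not vanish on the nonzero ideal $I$, so it is injective on $I$. Any $z$ that maps to a nonzero element of $I$ is as required.
\end{proof}

Fix such an element $z$. If $X$ is torsion-free, put $K_0=1$ and $J=\Z$. If $X$ has exponent $p$, put $K_0=\langle z\rangle$ and $J=\F_p[z^{\pm1}]$. In both cases $\Z K_0$ acts on $X$ through $J$, and we represent elements of $J$ by elements of $\Z K_0$.

\begin{lemma}\label{le:J}
The module $X$ is torsion-free over $J$, and the action of $\Z K_0$ on $X$ is definable over some copy of arithmetic.
\end{lemma}

\begin{proof}
Suppose that $X$ has exponent $p$. Every nonzero element of $J$ divides some $z^k-1$ with $k\geq1$, so $X$ is torsion-free over $J$. The subgroup $\langle z\rangle$ is definable and subnormal in $Q$, and Proposition \ref{pr:scalars} applies.

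Suppose that $X$ is torsion-free. We claim that $x'=nx$ if and only if
$$
x'(z^k-1)-x(z^{kn}-1)\in X(z^k-1)^2\quad\text{for all }k\geq1.
$$
This condition is definable by Lemma \ref{le:z}. We have $z^{kn}-1\equiv n(z^k-1)$ modulo $(z^k-1)^2$, and $z^k-1$ is injective. So the condition says that $x'-nx\in\bigcap_kX(z^k-1)$. This intersection is zero, because $X\rtimes Q$ is residually finite.
\end{proof}

For the rest of the section we fix the copy $\ZZ$ given by Lemma \ref{le:J}, and all actions are to be defined over $\ZZ$. Lemma \ref{le:closed}, with $c=n$ or $c=z^n-1$, yields the following.
\begin{enumerate}
\item[$(**)$] If $K\geq K_0$ is subnormal in $Q$ and $X_0\leq X$ is a finitely generated $K$-submodule, then there is $0\neq c\in J$ such that $y-f$ is injective on $X/X_0$ for all $y\in K$ and $f\in cJ$.
\end{enumerate}

\subsection{The action of the Fitting subgroup}

\begin{lemma}\label{le:subst}
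Let $Y$ be a definable submodule of $X$, and let $y\in Q$ normalize $K\leq Q$. Suppose that the action of $\Z K$ on $Y$ is definable, and put
$$
Y_y=\bigcap_{f\in\Z K}Y(y-f).
$$
If $Y_y=Y_{y^{-1}}=0$, then the action of $\Z\langle K,y\rangle$ on $Y$ is definable.
\end{lemma}

\begin{proof}
Let $r=\sum_{i\geq0}r_iy^i$ with $r_i\in\Z K$, and let $f\in\Z K$. Modulo the left ideal generated by $y-f$ we have $y^{i+1}\equiv(y^ify^{-i})y^i$. So we can compute an element $r(f)\in\Z K$ congruent to $r$ modulo this left ideal. Since $Y_y=0$, for $x\in Y$ the element $xr$ is the unique $x'\in Y$ such that
$$
x'-x\,r(f)\in Y(y-f)\quad\text{for all }f\in\Z K.
$$
This condition is definable. Polynomials in $y^{-1}$ are treated in the same way, and every element of $\Z\langle K,y\rangle$ is a sum of two polynomials of these kinds.
\end{proof}

\begin{lemma}\label{le:fitting}
The action of $\Z F$ on $X$ is definable.
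\end{lemma}

\begin{proof}
There is a subnormal series with cyclic factors from $K_0$ to $F$. By Lemmas \ref{le:J} and \ref{le:subst}, it suffices to prove that $\bigcap_{f\in J}X(y-f)=0$ for every $y\in F$.

Let $0\neq u\in X$. The subgroup $K=\langle K_0,y\rangle$ is abelian and subnormal in $Q$. The module $X_0=u\Z K$ is isomorphic to a quotient ring $R$ of $J[y^{\pm1}]$, and $R$ is torsion-free over $J$. Choose $c$ as in $(**)$. If $f\in cJ$ and $u=v(y-f)$ with $v\in X$, then $v\in X_0$, so $y-f$ is a unit of $R$. It remains to find $f\in cJ$ for which $y-f$ is not a unit.

By the Nullstellensatz, there is a $J$-algebra homomorphism from $R$ to a finite extension $E$ of the field of fractions of $J$. Infinitely many places of $E$ have residue degree one in this extension. Choose such a place at which the image of $R$ is integral and $c$ is a unit. Then $cJ$ maps onto the residue field, so $y-f$ vanishes at this place for some $f\in cJ$.
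\end{proof}

\subsection{Proof of Theorem \ref{th:module}}

Consider the pairs $(Y,K)$ where $Y\neq0$ is a definable $Q$-submodule of $X$, $F\leq K\leq Q$, and the action of $\Z K$ on $Y$ is definable. By Lemma \ref{le:fitting} there is such a pair. Choose one with $K$ maximal. Note that $K$ is normal in $Q$ and $Q/K$ is abelian. Let $t_1,\dots,t_k\in Q\setminus K$ generate $Q$ modulo $K$, where $k=0$ is allowed.

\medskip
\emph{Step 1. We may assume that, for each $j$ and each nonzero $K$-submodule $W\leq Y$, the sum $\sum_{i\in\Z}Wt_j^i$ is not direct.}

Let $t=t_j$. By Lemma \ref{le:subst} and the maximality of $K$, we may assume, after inverting $t$ if necessary, that $Y_t\neq0$. The subgroup $Y_t$ is definable. It is a $Q$-submodule, because the conjugates of $t$ lie in $Kt$ and $Y(at-f)=Y(t-a^{-1}f)$ for $a\in K$.

Suppose that $0\neq u\in Y_t$, that $W=u\Z K$, and that the sum $X_0=\sum_iWt^i$ is direct. Apply $(**)$ to the normal subgroup $\langle K,t\rangle$ and its cyclic module $X_0$, obtaining $c$. We have $u=v(t-c)$ for some $v\in Y$, and then $v\in X_0$. Write $v=v_a+\dots+v_b$ with $v_i\in Wt^i$ and $v_a,v_b\neq0$. Then $v(t-c)$ has the nonzero components $-v_ac$ and $v_bt$, in the distinct degrees $a$ and $b+1$. This is impossible, since $u$ has only one component.

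So $Y_t$ has the required property for this $j$. We replace $Y$ by $Y_t$ and repeat the argument for the other indices.

\medskip
\emph{Step 2. We find a cyclic $Q$-submodule that is close to a finitely generated $K$-module.}

We use Krull dimension over the Noetherian ring $\Z K$; see \cite[Chapter 6]{MR}. Let $\alpha$ be the least dimension of a nonzero finitely generated $K$-submodule of $Y$. Call a $K$-module \emph{small} if all its finitely generated submodules have dimension less than $\alpha$. Small modules are closed under submodules, quotients, extensions, sums and conjugation by $Q$, and $Y$ has no nonzero small submodule. For a $K$-submodule $V\leq Y$, let $\cl(V)$ be the largest $K$-submodule of $Y$ that contains $V$ with small quotient.

Choose a cyclic critical submodule $W=u\Z K$ of $Y$ of dimension $\alpha$. Thus $W\neq0$ and its proper quotients are small. Consequently, if a translate $Wg$ meets $V$ non-trivially, then $Wg\leq\cl(V)$.

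By Step 1 there is a largest $d_j\geq1$ for which the sum $V_j=\sum_{0\leq i<d_j}Wt_j^i$ is direct. Both $Wt_j^{d_j}$ and $Wt_j^{-1}$ meet $V_j$ non-trivially, so $V_jt_j^{\pm1}\leq\cl(V_j)$. Let $v_1,\dots,v_l$ be the elements $ut_1^{i_1}\cdots t_k^{i_k}$ with $0\leq i_j<d_j$, and put $V=\sum_i v_i\Z K$. Since $Q/K$ is abelian, $V$ is a sum of translates of $V_j$, and $Vt_j^{\pm1}\leq\cl(V)$ for each $j$. Hence $\cl(V)$ is a $Q$-submodule, and $u\Z Q\leq\cl(V)$.

\medskip
\emph{Step 3. The map $r\mapsto ur$ is definable on $\Z Q$.}

We claim that $ur$ is the unique $x\in Y$ such that, for all $s,s_1,\dots,s_l\in\Z K$,
\begin{equation}\label{eq:dense}
urs=\sum_iv_is_i\ \Longrightarrow\ xs=\sum_iv_is_i.
\end{equation}
Indeed, let $x$ satisfy this condition, and put $I=\{s\in\Z K\mid urs\in V\}$. Then $(x-ur)I=0$, and $\Z K/I$ is small by Step 2. So $(x-ur)\Z K$ is a small submodule of $Y$, and $x=ur$.

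The $Q$-module $u\Z Q$ is finitely presented by (F1). So the premise of (\ref{eq:dense}) is a recursively enumerable relation between the codes of $r,s,s_1,\dots,s_l$. The conclusion is definable, because the action of $\Z K$ on $Y$ is. Thus $u\Z Q$ is the image of a definable map from $\ZZ$, and it is a nonzero arithmetical section. \qed

\section{Arithmetical series in $G$}\label{se:series}

Central factors are handled by means of the commutator map.

\begin{lemma}\label{le:bilinear}
Let $U,V,W$ be abelian sections, where $U$ and $V$ are finitely generated groups and $U$ is centralized by a subgroup of finite index. Suppose that there is a definable bilinear map $\beta\colon U\times V\to W$ with trivial left and right kernels. Then $U$ has a finite series of definable subgroups with arithmetical factors.
\end{lemma}

\begin{proof}
Let $R$ be the subring of $\operatorname{End}(U)\times\operatorname{End}(V)^{\rm op}$ that consists of the adjoint pairs $(\alpha,\alpha')$, that is, those with $\beta(\alpha u,v)=\beta(u,\alpha'v)$ for all $u,v$. Fix finite generating sets $\{u_i\}$ of $U$ and $\{v_j\}$ of $V$. Then $\alpha u$ is the unique $u'$ with $\beta(u',v_j)=\beta(u,\alpha'v_j)$ for all $j$, and $\alpha'v$ is recovered in the same way from the elements $\alpha u_i$. A tuple has the form $(\alpha u_i,\alpha'v_j)_{i,j}$ if and only if these rules define total adjoint maps with the prescribed values on the generators. Hence $R$ is interpretable and its action on $U$ is definable. The same holds for the center $R_0$ of $R$.

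The additive group of $R_0$ is finitely generated. The $R_0$-submodules of $U$ are finitely generated, hence definable. So $U$ has a finite definable series whose factors are definably isomorphic to modules $R_0/\mathfrak p$ with $\mathfrak p$ prime. Each ring $R_0/\mathfrak p$ is finite or is an order in a number field. In the second case, (F4) applied to the field of fractions gives a copy of $\Z$ that maps definably onto $R_0/\mathfrak p$. Its additive group embeds in the factor by $k\mapsto k\cdot1$.
\end{proof}

\begin{theorem}\label{th:series}
There is a normal subgroup $G_1$ of finite index in $G$ such that $G_1/Z(G_1)$ has a finite series of definable normal subgroups with arithmetical factors.
\end{theorem}

\begin{proof}
Call a definable normal subgroup $N$ of $G$ \emph{resolved} if it has a finite series whose factors are sections, each of them arithmetical or centralized by a subgroup of finite index. By (F1) there is a maximal resolved subgroup $N$. We claim that it has finite index.

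Suppose not, and let $M$ be a definable abelian normal subgroup with $G/M$ polycyclic-by-finite. If $M\not\leq N$, put $X=MN/N$. Otherwise $G/N$ is an infinite polycyclic-by-finite group, and we let $X$ be a non-trivial definable abelian normal subgroup of it. In both cases $X$ is a definable module. Let $Y\leq X$ be given by Theorem \ref{th:module}, and let $Y_1,\dots,Y_r$ be its conjugates in $G/N$. Each factor $Y_1\cdots Y_i/Y_1\cdots Y_{i-1}$ is a quotient of $Y_i$. So the preimage of $Y_1\cdots Y_r$ is a larger resolved subgroup, a contradiction.

Intersecting the series of $N$ with a sufficiently small normal subgroup $G_1$ of finite index in $G$, we obtain a series
$$
1=K_0\leq K_1\leq\dots\leq K_s=G_1
$$
of definable normal subgroups of $G_1$ whose factors are arithmetical or central. Define $C_j$ by $C_j/K_j=Z(G_1/K_j)$. Then $Z(G_1)=C_0\leq C_1\leq\dots\leq C_s=G_1$, and it suffices to refine each factor $C_j/C_{j-1}$.

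Let $g_1,\dots,g_d$ generate $G_1$. The map $x\mapsto([x,g_1],\dots,[x,g_d])$ induces a definable injection of the set $C_j/C_{j-1}$ into $(K_j/K_{j-1})^d$. So if $K_j/K_{j-1}$ is arithmetical, then so is $C_j/C_{j-1}$.

If $K_j/K_{j-1}$ is central, then $K_j\leq C_{j-1}$. Hence $C_j/C_{j-1}$ is central, and it is finitely generated by (F1). Put $G_2=\{g\in G_1\mid [C_j,g]\subseteq K_{j-1}\}$. The commutator induces a bilinear map
$$
C_j/C_{j-1}\times G_1/G_2\longrightarrow K_j/K_{j-1}
$$
with trivial kernels, and Lemma \ref{le:bilinear} applies.
\end{proof}

\section{Finitely generated models}\label{se:models}

Let $G_1$ be as in Theorem \ref{th:series}. Its center is finitely generated, so some power $L=Z(G_1)^e$ is torsion-free. Then $L$ is a definable free abelian normal subgroup of $G$ of finite rank, and $G_0=C_G(L)$ has finite index. There is a finite series from $L$ to $G$ whose factors are arithmetical sections.

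Fix a finite generating tuple $\bar g$ of $G$ and write all parameters as words in $\bar g$. Let $\bar h$ be a tuple in a group $H$. For an object $S$ defined in $G$ from $\bar g$, we denote by $S_H$ the object defined in $H$ from $\bar h$ by the same formulas.

\begin{prop}\label{pr:transfer}
For every $n\geq2$ there is a formula $\gamma_n(\bar x)$, satisfied by $\bar g$, with the following property. If $H$ is a finitely generated group and $H\models\gamma_n(\bar h)$, then:
\begin{enumerate}
\item[1)] $H\in\HH$, and $\bar g\mapsto\bar h$ extends to an embedding $\phi\colon G\to H$;
\item[2)] $L_H$ is a finitely generated abelian normal subgroup of $H$, centralized by $\phi(G_0)$;
\item[3)] $H=\phi(G)L_H$ and $\phi^{-1}(L_H)=L$, and $|L_H:\phi(L)|$ is finite and prime to $n$.
\end{enumerate}
\end{prop}

\begin{proof}
The formula $\gamma_n$ is a conjunction of finitely many properties of $\bar g$, which we list as we go. Only finitely many definable objects occur. We always include the statements that they are subgroups, rings or maps of the appropriate kind, and that the relevant inclusions, normality and commutation relations, and finite indices are as in $G$.

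\medskip
\emph{Step 1. The homomorphism.} Take $M$ definable, and $R_1,R_2$ as in Lemma \ref{le:basic}. Include the statements that $M$ is an abelian normal subgroup containing the values of the words in $R_1$, and that the words in $R_2$ are trivial. Then $\bar g\mapsto\bar h$ extends to a homomorphism $\phi$.

By (F1), each subgroup $N$ that we use is generated by the conjugates of finitely many elements under its normalizer, which is finitely generated. Include the statements that these elements lie in $N$ and that the generators of the normalizer normalize $N$. Then $\phi(N)\leq N_H$.

\medskip
\emph{Step 2. The group $H$ lies in $\HH$.} By Lemma \ref{le:basic} there is a series $M=N_0\leq\dots\leq N_s=G$ of definable normal subgroups whose factors are finite or finitely generated abelian. We show by descending induction on $i$ that $H/(N_i)_H$ is polycyclic-by-finite and that the image of $\phi(G)$ has finite index in it.

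Assume this for $i$, and let $X=N_i/N_{i-1}$. The step is clear if $X$ is finite, so let $X$ be abelian. Since $H$ is finitely generated and $H/(N_i)_H$ is finitely presented, $X_H$ is a finitely generated module over $H/(N_i)_H$. Hence it is a finitely generated module over $G/N_i$, acting through $\phi$. The group $G/N_i$ is a product $\langle y_1\rangle\cdots\langle y_k\rangle$ of cyclic subgroups. On $X$, each $y_j^{\pm1}$ satisfies a monic integer polynomial; include these facts. Then $X_H$ is a finitely generated abelian group. Include also the statement that a fixed finite subset of $N_i$ represents all elements of $X/2X$. Then the image of $\phi(N_i)$ has finite index in $X_H$. This completes the induction, and the case $i=0$ gives $H\in\HH$.

\medskip
\emph{Step 3. The copies of arithmetic are standard in $H$.} For each copy $\ZZ$ that occurs in the series from $L$ to $G$, include the statements that it is a discretely ordered ring, and that for every $c>0$ some $d>0$ is divisible by all $k$ with $1\leq k\leq c$. The additive group of $\ZZ_H$ embeds in a quotient of a subgroup of finite index in $H$. That quotient is residually finite by Step 2 and (F2). So no nonzero element of $\ZZ_H$ is divisible by all positive integers. Hence $\ZZ_H$ has no infinitely large elements, and $\ZZ_H\cong\Z$.

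\medskip
\emph{Step 4. The map $\phi$ induces an isomorphism $G/L\to H/L_H$.} It suffices to prove this for each factor $X$ of the series from $L$ to $G$. If $X$ is finite, include the statement that a fixed list of elements represents each element of $X$ exactly once.

Otherwise, let $\nu\colon\ZZ\to X$ be a definable surjection. By (F1), $X$ is generated from finitely many elements by multiplication, inversion and conjugation by finitely many fixed elements of $G$. Code the terms built from these constants and operations by integers. Let $\operatorname{Val}(\tau,x)$ say that there is a coded sequence of integers, indexed by the subterms of $\tau$, whose images under $\nu$ obey the recursive definition of the value of a term and end with $x$. This formula defines the value of $\tau$ in $X$. It also defines the value of $\tau$ in $X_H$, since $\ZZ_H$ is standard and $\nu_H$ is surjective.

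Groups in $\HH$ are recursively presented, so the set $T$ of terms with trivial value in $X$ is recursively enumerable. It is therefore defined by one and the same formula of arithmetic in $\ZZ$ and in $\ZZ_H$. Include the statements that every element of $X$ is the value of a term, and that a term has trivial value exactly when it belongs to $T$. Then the map $X\to X_H$ induced by $\phi$ is surjective and injective.

\medskip
\emph{Step 5. The subgroup $L_H$.} It is abelian and normal in $H$, and it is centralized by the subgroup $(G_0)_H\geq\phi(G_0)$ of finite index. By (F1) it is finitely generated. Let $z_1,\dots,z_r$ be a basis of $L$. Include the statements that $L$ has no non-trivial element of order dividing $n$, and that the products $z_1^{i_1}\cdots z_r^{i_r}$ with $0\leq i_j<n$ form a transversal to $L^n$ in $L$. Then $L_H$ has torsion-free rank $r$, and $L_H=\phi(L)L_H^n$. So $L_H/\phi(L)$ is finite of order prime to $n$, and $\phi$ is injective on $L$. Together with Step 4, this proves the proposition.
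\end{proof}

\section{The first-order genus}\label{se:proofs}

Let $G$ be a finitely generated group, and let $L$ be a free abelian normal subgroup of finite rank such that $G_0=C_G(L)$ has finite index. We put
$$
\Pi=G/G_0,\qquad L^\circ=\{x\in L\mid x^k\in G_0'\text{ for some }k\geq1\},\qquad \Lambda=L/L^\circ.
$$
Thus $L$, $L^\circ$ and $\Lambda$ are $\Z\Pi$-lattices. For another such pair $(H,L_H)$ we define $H_0$ and $L_H^\circ$ in the same way.

\begin{lemma}\label{le:isolated}
Let $\phi\colon G\to H$ be an embedding such that $H=\phi(G)L_H$, $\phi^{-1}(L_H)=L$, and $L_H/\phi(L)$ is finite. Then $H_0=\phi(G_0)L_H$ and $H/H_0\cong\Pi$. If, in addition, $|L_H:\phi(L)|$ is prime to the order of the torsion subgroup of $H_0/H_0'$, then $\phi(L^\circ)=L_H^\circ$.
\end{lemma}

\begin{proof}
An element that centralizes $\phi(L)$ centralizes $L_H$, and this gives the first claim. It follows that $H_0'=\phi(G_0')$, so $\phi(L^\circ)=L_H^\circ\cap\phi(L)$ and this group contains $L_H\cap H_0'$. Hence $L_H^\circ/\phi(L^\circ)$ embeds in $L_H/\phi(L)$ and is a quotient of a torsion subgroup of $H_0/H_0'$. So it is trivial.
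\end{proof}

\subsection{Finiteness of the genus}

\begin{proof}[Proof of Theorem \ref{th:genus}]
Let $L$ be as in Section \ref{se:models}, and let $\xi\in H^2(G/L,L)$ be the class of the extension $G$. Its image $\bar\xi\in H^2(G/L,\Lambda)$ has finite order. Indeed, $\Lambda$ embeds in the quotient of $G_0/G_0'$ by its torsion subgroup. So, for some $e\geq1$, the $e$th multiple of the projection $L\to\Lambda$ extends to a homomorphism $G_0\to\Lambda$. This means that $e\bar\xi$ restricts to zero on $G_0/L$, and corestriction gives $e|\Pi|\bar\xi=0$.

Let $H\equiv G$ be finitely generated. By Proposition \ref{pr:transfer}, $H\in\HH$. So $H$ has a largest finite normal subgroup, and it has finitely many subgroups of index $|\Pi|$. Let $n\geq2$ be divisible by the order of the former and by the orders of the torsion subgroups of the abelianizations of the latter. Apply Proposition \ref{pr:transfer} with this $n$. The torsion subgroup of $L_H$ is normal in $H$ and embeds in $L_H/\phi(L)$, so it is trivial. Lemma \ref{le:isolated} now gives $\phi(L^\circ)=L_H^\circ$.

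Thus $H$ is the extension of the $\Z\Pi$-lattice $L_H$ by $G/L$ with class $\phi_*\xi$. Moreover, $L_H$ is an extension of $L^\circ$ by a lattice of the same rank as $\Lambda$. By the Jordan--Zassenhaus theorem there are finitely many $\Z\Pi$-lattices of this rank, and the group $\operatorname{Ext}^1_{\Z\Pi}$ of two lattices is finite. Hence, as $H$ varies, there are only finitely many pairs $(L_H,\phi|_{L^\circ})$ up to isomorphism.

Fix one of these pairs. Two module maps $L\to L_H$ with the given restriction to $L^\circ$ differ by an element $\psi\in\operatorname{Hom}_\Pi(\Lambda,L_H)$. The corresponding extension classes differ by $\psi_*\bar\xi$. The classes $\psi_*\bar\xi$ form a finitely generated abelian group, which is killed by the order of $\bar\xi$ and is therefore finite. So there are finitely many possibilities for $H$.
\end{proof}

\subsection{The criterion for elementary equivalence}

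Fix a non-principal ultrafilter on $\N$ and denote ultrapowers by a star. The group $G^*$ acts on every $\Pi$-module through $G^*/G_0^*=\Pi$.

By Maschke's theorem there is a submodule $S\leq L$ such that $S\cap L^\circ=1$ and $SL^\circ$ has finite index in $L$. Then $S$ embeds in $G_0/G_0'$. By Maschke's theorem again, there is $N\lhd G$ with $G_0'\leq N\leq G_0$ such that $N\cap S=1$ and $NS$ has finite index in $G$. Let $\Delta$ be the largest divisible subgroup of $S^*$. As a $\Q\Pi$-module it is a direct sum of $2^{\aleph_0}$ copies of $\Lambda\otimes\Q$.

\begin{lemma}\label{le:absorb}
The following hold:
\begin{enumerate}
\item[1)] $G^*=\Delta\rtimes B$ for some subgroup $B$ containing $G$.
\item[2)] Let $W$ be a $\Q\Pi$-module of cardinality at most $2^{\aleph_0}$ that is killed by the annihilator of $\Lambda$ in $\Z\Pi$. Then $W\rtimes G^*\cong G^*$.
\end{enumerate}
\end{lemma}

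\begin{proof}
The module $\Delta$ is injective over $\Z\Pi$ and meets $S$ trivially. So $S^*=\Delta\times S_0$ for some submodule $S_0\geq S$. Put $B=GN^*S_0$. We have $G^*=GN^*S^*$ and $G\cap N^*S^*=NS$. Hence $B\cap N^*S^*=N^*S_0$, and 1) follows.

In 2), every simple constituent of $W$ occurs in $\Lambda\otimes\Q$. Hence $W\oplus\Delta\cong\Delta$, and $W\rtimes G^*=(W\oplus\Delta)\rtimes B\cong G^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
Proposition \ref{pr:transfer} shows that 1) implies 2), since $L_H\leq\FC(H)$.

Assume 2). Then $H\in\HH$. By Lemma \ref{le:basic}, choose a free abelian normal subgroup $L_H$ of $H$ that has finite index in $\FC(H)$. Let $\phi_k$ be an embedding as in 2) for $n=k!$. The index of $\phi_k(G)L_H$ in $H$ divides both $|H:\phi_k(G)|$ and $|\FC(H):L_H|$. So $H=\phi_k(G)L_H$ for large $k$. The subgroups $\phi_k^{-1}(L_H)$ have bounded index in the finitely generated group $\FC(G)$. Passing to a subsequence, we may assume that they all equal one subgroup $L$ and that all conclusions of Lemma \ref{le:isolated} hold for every $\phi_k$.

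The maps $\phi_k$ induce an embedding $\phi\colon G^*\to H^*$ with $H^*=\phi(G^*)L_H^*$ and $\phi^{-1}(L_H^*)=L^*$. The $\Pi$-module $W=L_H^*/\phi(L^*)$ is the ultraproduct of the finite modules $L_H/\phi_k(L)$. Their orders are prime to $k!$, so $W$ is uniquely divisible. Each $L_H/\phi_k(L)$ is a quotient of the lattice $L_H/L_H^\circ$, which contains a copy of $\Lambda$ with finite index. Hence the annihilator of $\Lambda$ kills $W$.

The subgroup $\phi(L^*)$ is pure in $L_H^*$. It is also $\aleph_1$-saturated, hence pure-injective. So the projection $L_H^*\to W$ has an additive splitting. Since $W$ is uniquely divisible, we can average this splitting over $\Pi$. Its image is then a normal subgroup of $H^*$ complementing $\phi(G^*)$. By Lemma \ref{le:absorb}, $H^*\cong W\rtimes G^*\cong G^*$. Therefore $H\equiv G$.
\end{proof}

\subsection{Quasi-finite axiomatizability}

\begin{proof}[Proof of Theorem \ref{th:qfa}]
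Assume 3), and let $L$ be as in Section \ref{se:models}. Since $L\leq Z(G_0)$, we have $L^n\leq G_0'$ for some $n\geq2$. By Lemma \ref{le:basic} there is $w$ such that every $n$th power in $L$ is a product of $w$ commutators of elements centralizing $L$. Let $\gamma$ be the conjunction of this statement and $\gamma_n$.

Suppose that $H$ is finitely generated and $H\models\gamma(\bar h)$. By Proposition \ref{pr:transfer}, $C_H(L_H)=\phi(G_0)L_H$, and the commutator subgroup of this group is $\phi(G_0')$. So $L_H^n\leq\phi(G)\cap L_H=\phi(L)$. As $|L_H:\phi(L)|$ is prime to $n$, we get $L_H=\phi(L)$, and $\phi$ is an isomorphism. Thus the sentence $\exists\bar x\,\gamma(\bar x)$ shows that $G$ is QFA. Taking $H=G$, we see that $\gamma$ defines the orbit of $\bar g$, so $G$ is prime.

Now suppose that 3) fails, so some $x\in Z(K)$ has infinite order in $K/K'$. This time let $L$ be a free abelian normal subgroup of $G$ of finite index in $\FC(G)$. Replacing $x$ by a power and $K$ by $K\cap G_0$, we may assume that $x\in L$ and $K\leq G_0$. The transfer $G_0\to K/K'$ maps the central element $x$ to $x^{|G_0:K|}K'$. Hence $x\notin L^\circ$ and $\Lambda\neq1$.

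For a prime $\ell$ put $G_\ell=(\Lambda/\Lambda^\ell)\rtimes G$. The ultraproduct of these groups over all primes has the form $W\rtimes G^*$, with $W$ as in Lemma \ref{le:absorb}. So every sentence true in $G$ holds in infinitely many $G_\ell$. But $G_\ell\not\cong G$ as soon as $\ell$ exceeds the order of the largest finite normal subgroup of $G$. Thus $G$ is not QFA.

Finally, let $N$, $S$, $\Delta$ and $B$ be as in the previous subsection, and put $e=|G:NS|$. The number $e$ kills the class of the extension $G/N$ of $S$ by $G/NS$. So there is a derivation $\delta\colon G\to S$ with $\delta(s)=s^e$ for $s\in S$. The maps $\phi_k(g)=g\,\delta(g)^{k!}$ are endomorphisms of $G$. They are not surjective, since $\phi_k(G)\cap S=S^{1+ek!}\neq S$.

The ultraproduct of the maps $\delta^{k!}$ is a derivation $\delta'\colon G^*\to\Delta$. The map $db\mapsto db\,\delta'(b)$, where $d\in\Delta$ and $b\in B$, is an automorphism of $G^*$. It sends $\bar g$ to the class of the sequence $(\phi_k(\bar g))_k$. Hence every formula without parameters that is satisfied by $\bar g$ is also satisfied by one of the non-generating tuples $\phi_k(\bar g)$. So the orbit of $\bar g$ is not definable without parameters, and $G$ is not prime.
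\end{proof}

\begin{thebibliography}{99}

\bibitem{DP} P. Dittmann, F. Pop, Characterizing finitely generated fields by a single field axiom, Ann. of Math. 198 (2023), 1203--1227.

\bibitem{GPS} F. Grunewald, P. Pickel, D. Segal, Polycyclic groups with isomorphic finite quotients, Ann. of Math. 111 (1980), 155--195.

\bibitem{Hall54} P. Hall, Finiteness conditions for soluble groups, Proc. London Math. Soc. (3) 4 (1954), 419--436.

\bibitem{Hall59} P. Hall, On the finiteness of certain soluble groups, Proc. London Math. Soc. (3) 9 (1959), 595--622.

\bibitem{Jat} A. V. Jategaonkar, Integral group rings of polycyclic-by-finite groups, J. Pure Appl. Algebra 4 (1974), 337--343.

\bibitem{KM} O. Kharlampovich, A. Miasnikov, Groups elementarily equivalent to a finitely generated free metabelian group, Groups Geom. Dyn. 19 (2025), 681--710.

\bibitem{KMO} O. Kharlampovich, A. Miasnikov, D. Osin, On the first-order genus of wreath products and their central extensions, arXiv:2603.15864.

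\bibitem{Khelif} A. Khelif, Bi-interpr\'etabilit\'e et structures QFA: \'etude de groupes r\'esolubles et des anneaux commutatifs, C. R. Acad. Sci. Paris Ser. I 345 (2007), 59--61.

\bibitem{Las} C. Lasserre, Polycyclic-by-finite groups and first-order sentences, J. Algebra 396 (2013), 18--38.

\bibitem{LO} C. Lasserre, F. Oger, Direct products and elementary equivalence of polycyclic-by-finite groups, arXiv:1309.2490.

\bibitem{MR} J. C. McConnell, J. C. Robson, Noncommutative Noetherian Rings, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem{Mya} A. G. Myasnikov, Definable invariants of bilinear mappings, Siberian Math. J. 31 (1990), 89--99.

\bibitem{Nies03} A. Nies, Separating classes of groups by first-order sentences, Internat. J. Algebra Comput. 13 (2003), 287--302.

\bibitem{Nies07} A. Nies, Comparing quasi-finitely axiomatizable and prime groups, J. Group Theory 10 (2007), 347--361.

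\bibitem{Oger} F. Oger, Cancellation and elementary equivalence of finitely generated finite-by-nilpotent groups, J. London Math. Soc. (2) 44 (1991), 173--183.

\bibitem{OS} F. Oger, G. Sabbagh, Quasi-finitely axiomatizable nilpotent groups, J. Group Theory 9 (2006), 95--106.

\bibitem{Pickel} P. Pickel, Metabelian groups with the same finite quotients, Bull. Austral. Math. Soc. 11 (1974), 115--120.

\bibitem{Ros} J. E. Roseblade, Applications of the Artin--Rees lemma to group rings, Symposia Math. 17 (1976), 471--478.

\bibitem{Rum} R. Rumely, Undecidability and definability for the theory of global fields, Trans. Amer. Math. Soc. 262 (1980), 195--217.

\bibitem{SW} G. Sabbagh, J. S. Wilson, Polycyclic groups, finite images, and elementary equivalence, Arch. Math. 57 (1991), 221--227.

\bibitem{Seg75} D. Segal, On abelian-by-polycyclic groups, J. London Math. Soc. (2) 11 (1975), 445--452.

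\bibitem{SegP} D. Segal, Polycyclic Groups, Cambridge University Press, 1983.

\bibitem{SegW} D. Segal, Words: Notes on Verbal Width in Groups, LMS Lecture Note Series 361, Cambridge University Press, 2009.

\bibitem{Zil} B. I. Zil'ber, An example of two elementarily equivalent, but non-isomorphic finitely generated metabelian groups, Algebra i Logika 10 (1971), 309--315.

\end{thebibliography}
\end{document}
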